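\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Veff}{V_{\mathrm{eff}}}

\title[Essential self-adjointness of singular sub-Laplacians]{A short proof of the essential self-adjointness criterion for singular sub-Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Franceschi, Prandi and Rizzi for the essential self-adjointness of sub-Laplacians with singular measures, including the compactness of the resolvent. Self-adjointness follows from two integrations by parts and one explicit test function. The only regularity result needed is H\"ormander's hypoellipticity theorem, in its qualitative form.
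\end{abstract}

\maketitle

\section{Introduction}

A hypersurface at finite distance can confine a quantum particle if the volume is singular enough along it. The model case is the Grushin plane, whose Laplace--Beltrami operator
\[
\partial_x^2+x^2\partial_y^2-\frac1x\partial_x
\]
is essentially self-adjoint on $C_c^\infty(\{x\neq0\})$ for the measure $|x|^{-1}dx\,dy$, although geodesics cross the line $\{x=0\}$. Boscain and Laurent \cite{BL} established this phenomenon for almost-Riemannian surfaces. Prandi, Rizzi and Seri \cite{PRS} explained it, on non-complete Riemannian manifolds, by means of an \emph{effective potential}. Franceschi, Prandi and Rizzi then treated sub-Laplacians $\Delta_\omega=\dive_\omega\circ\nabla$. The purpose of this paper is to give a simpler proof of their main result, \cite[Thm.~1.1]{FPR}.

\begin{theorem}[Franceschi--Prandi--Rizzi]\label{t:main}
Let $\Z$ be a compact, smooth, embedded hypersurface without characteristic points in a complete sub-Riemannian manifold $N$, and set $\delta=d(\Z,\cdot)$. Let $\omega$ be a measure with smooth positive density on $N\setminus\Z$. Suppose that, for some $\varepsilon>0$ and $\kappa\ge0$,
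\begin{equation}\label{eq:hyp}
\Veff:=\Big(\frac{\Delta_\omega\delta}{2}\Big)^2+\Big(\frac{\Delta_\omega\delta}{2}\Big)'\ \ge\ \frac{3}{4\delta^2}-\frac\kappa\delta
\qquad\text{on }\{0<\delta\le\varepsilon\},
\end{equation}
the prime standing for differentiation along $\nabla\delta$. Let $M$ be $N\setminus\Z$ or one of its connected components. Then $\Delta_\omega$, defined on $C_c^\infty(M)$, is essentially self-adjoint in $L^2(M,\omega)$.

If $M$ is relatively compact, the closure of $\Delta_\omega$ has compact resolvent, so that its spectrum is a discrete set of eigenvalues of finite multiplicity.
\end{theorem}

\begin{rmk}
The structure need not be equiregular or have constant rank, and $\Z$ may be one-sided. Non-compact $\Z$ is discussed in Remark~\ref{r:noncompact}.
\end{rmk}

Here is the idea. We may assume $\kappa>0$, and we set
\begin{equation}\label{eq:rw}
r=\delta e^{-\kappa\delta/2},\qquad w=\frac1\delta-\frac\kappa2 .
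\end{equation}
Condition \eqref{eq:hyp} yields a Hardy inequality with potential $w^2$, and $w$ is exactly the logarithmic derivative of $r$ with respect to $\delta$. Moreover, $r$ tends to zero both at $\Z$ and at infinity, so that $(r-s)_+$ has compact support for each $s>0$. We use this function to localize an $L^2$ solution of $\Delta_\omega u=\lambda u$, with $\lambda$ large. As $s\to0$, the localization error cancels against the Hardy term, leaving $\|ru\|^2\le0$.

This one function replaces the Agmon weight of \cite[Prop.~4.7]{FPR}, which is built piecewise from the solution of a differential equation and needs a second cutoff at infinity. The other steps are shortened as well. The Hardy inequality is obtained on all of $M$ at once, without tubular coordinates, unitary conjugation, reduction to one dimension or gluing. As a result, we only need to know that $\delta$ is smooth with unit gradient near $\Z$. This is a local fact, and its proof requires no discussion of normal and abnormal minimizers. Finally, compactness is read off the heat semigroup. The Rothschild--Stein estimates and the sub-Riemannian Rellich--Kondrachov theorem \cite[Lemmas~4.2 and~4.3]{FPR} are not needed.

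The individual tools are classical; the contribution here is the choice of weight and truncation, and the shorter route that results. Deducing self-adjointness from a Hardy inequality and an Agmon estimate is the strategy of \cite{NN09,CT,PRS,FPR}, and earlier criteria of this kind are due to Brusentsev \cite{Br}. The localization identity \eqref{eq:loc} goes back to Wienholtz \cite{Wi} and Agmon \cite{Ag}; see \cite[Sec.~2]{Ro} for its history. We prove the Hardy inequality by the vector field method \cite[Thm.~4.1]{Br}, cutting off the field as G.~and I.~Nenciu do in \cite[Sec.~3]{NN22}. That paper and Robinson's \cite{Ro} are the closest later works known to us, and both concern elliptic operators on Euclidean domains. The smoothness of $\delta$ comes from the method of characteristics \cite[Sec.~3.2]{Ev}; see \cite{ACS,BRR} for related and more general results. The use of the heat semigroup to prove discreteness of the spectrum is also standard, see e.g.\ \cite{CG}.

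For completeness, we also recover the application to Popp's measure $\mathcal P$ given in \cite[Thm.~1.2]{FPR}. Popp-regularity is recalled in Section~\ref{s:popp}.

\begin{theorem}[Franceschi--Prandi--Rizzi]\label{t:popp}
The conclusions of Theorem~\ref{t:main} hold for $\omega=\mathcal P$ on every complete Popp-regular sub-Riemannian manifold whose singular set $\Z$ is compact.
\end{theorem}

\subsection{Structure of the paper}
Section~\ref{s:prelim} fixes the notation and states the standard facts we use. Section~\ref{s:dist} deals with the smoothness of $\delta$. Theorem~\ref{t:main} is proved in Section~\ref{s:main}, and Theorem~\ref{t:popp} in Section~\ref{s:popp}. Neither proof uses any result of \cite{FPR} or \cite{PRS}.

\section{Preliminaries on sub-Riemannian geometry}\label{s:prelim}

A sub-Riemannian structure on a connected manifold $N$ is a morphism from a Euclidean vector bundle to $TN$. The image $X_1,\dots,X_m$ of a local orthonormal frame is called a \emph{generating family}. These vector fields may be linearly dependent, and together with their iterated brackets they are required to span every tangent space. A point of a hypersurface is \emph{characteristic} if all the $X_i$ are tangent to the hypersurface there.

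\subsection{Metric structure}
A vector $v$ is horizontal if $v=\sum c_iX_i$, and its norm is the least Euclidean norm of such a $c\in\R^m$. The distance $d$ is the infimum of the lengths of horizontal curves. By the Chow--Rashevskii theorem it is finite and induces the topology of $N$. Thus $(N,d)$ is a locally compact length space. If it is complete, its closed bounded subsets are compact \cite[Prop.~2.5.22]{BBI}.

The horizontal gradient of a smooth real function is $\nabla f=\sum(X_if)X_i$, and
\begin{equation}\label{eq:grad}
g(\nabla f,\nabla h)=\sum_i(X_if)(X_ih),\qquad |\nabla f|^2=\sum_i(X_if)^2 .
\end{equation}
We have $|df(v)|\le|\nabla f||v|$ for horizontal $v$. In particular smooth functions are locally Lipschitz, a term which always refers to $d$. For non-smooth functions we take \eqref{eq:grad} as a definition, with derivatives in the sense of distributions. The following lemma is well known (cf.\ \cite{FHK}), and we recall its proof.

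\begin{lemma}\label{l:lip}
If $f$ is locally Lipschitz, then $X_if\in L^\infty_{\mathrm{loc}}$ and
\[
|\nabla f|(p)\le\lip f(p):=\limsup_{q\to p}\frac{|f(q)-f(p)|}{d(q,p)}\qquad\text{for a.e. }p.
\]
The Leibniz rule holds for products of such functions.
\end{lemma}

\begin{proof}
Let $X=\sum c_iX_i$, where $c\in\R^m$ is a unit vector. Since $d(e^{tX}p,p)\le|t|$, the quotients $D_tf=(f\circ e^{tX}-f)/t$ are locally bounded, uniformly for small $t$. They tend to $Xf$ as distributions, hence locally weakly-$*$ in $L^\infty$. Fatou's lemma gives $Xf\le\lip f$ a.e., and the bound follows by letting $c$ run through a countable dense subset of the sphere. The Leibniz rule is the limit of $D_t(fh)=(f\circ e^{tX})D_th+hD_tf$, where $f\circ e^{tX}\to f$ locally uniformly.
\end{proof}

\subsection{Sub-Laplacians}
Let $\omega$ have smooth positive density on an open set $M\subseteq N$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of $L^2(M)=L^2(M,\omega)$, and
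\[
\Delta=\Delta_\omega=\dive_\omega\circ\nabla=\sum_i\big(X_i^2+(\dive_\omega X_i)X_i\big).
\]
Let $\Lip_c(M)$ be the space of real, locally Lipschitz functions with compact support in $M$. If $Y$ is locally a combination of the $X_i$ with smooth coefficients, the definition of distributional derivative gives
\begin{equation}\label{eq:green}
\int_M Y\varphi\,d\omega=-\int_M\varphi\dive_\omega Y\,d\omega,\qquad\varphi\in\Lip_c(M).
\end{equation}
In particular $H=-\Delta$, with domain $C_c^\infty(M)$, is symmetric and non-negative. Such an operator is essentially self-adjoint as soon as $\ker(H^*+\lambda)=\{0\}$ for one $\lambda>0$ \cite[Thm.~X.26]{RS}.

H\"ormander's theorem \cite[Thm.~1.1]{Ho} states the following. If smooth real vector fields $Y_0,\dots,Y_m$ and their iterated brackets span every tangent space, and $c$ is a smooth function, then $\sum_{i=1}^mY_i^2+Y_0+c$ is hypoelliptic. We use it twice: the distributional solutions of $\Delta u=\lambda u$ on $M$, and those of $\Delta U=\partial_tU$ on $(0,\infty)\times M$, are smooth.

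\section{Sub-Riemannian distance from a hypersurface}\label{s:dist}

The next statement gives a meaning to \eqref{eq:hyp} for small $\varepsilon$. It is the only place where the absence of characteristic points is used.

\begin{prop}\label{p:dist}
Let $\Z\subset N$ be a compact, smooth, embedded hypersurface without characteristic points. Near each $q\in\Z$ we have $\delta=|\tau|$ for a smooth function $\tau$ with $|\nabla\tau|=1$. Consequently, for small $\varepsilon>0$,
\begin{equation}\label{eq:eik}
\delta\text{ is smooth and }|\nabla\delta|=1\quad\text{on }\{0<\delta<\varepsilon\}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: solving $|\nabla\tau|=1$.} Take coordinates near $q$ in which $\Z=\{x_n=0\}$. By assumption $|\nabla x_n|>0$ on $\Z$. Let $h(x,\xi)=\frac12\sum_i(\xi\cdot X_i(x))^2$. For $y\in\Z$ near $q$, let $(x,\xi)(t,y)$ solve $\dot x=h_\xi$, $\dot\xi=-h_x$ with initial value $(y,dx_n/|\nabla x_n|(y))$. Along these solutions $h=\frac12$, whence
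\[
\xi\cdot\dot x=2h=1,\qquad \partial_t(\xi\cdot\partial_yx)=\partial_y(\xi\cdot\dot x-h)=0 .
\]
The first identity shows that $\dot x(0,y)$ is transverse to $\Z$. Thus $(t,y)$ are coordinates on a neighborhood $O$ of $q$, in which $\Z\cap O=\{t=0\}$. The second shows that $\xi\cdot\partial_yx=0$, since this holds at $t=0$. Therefore the coordinate function $\tau:=t$ has differential $\xi$, and $|\nabla\tau|^2=2h=1$.

\emph{Step 2: $\delta=|\tau|$.} Choose $R>0$ such that $B(q,2R)$ has compact closure in $O$. Let $p\in B(q,R)$, so that $\delta(p)<R$. A horizontal curve from $p$ of length less than $R$ stays in $B(q,2R)$, and the variation of $\tau$ along it is at most its length. Hence $|\tau(p)|\le\delta(p)<R$. Conversely, the integral curves of $\pm\nabla\tau$ from $p$ have unit speed, so they exist up to time $R$, and $\tau$ changes along them at rate $\pm1$. One of them meets $\Z$ at time $|\tau(p)|$, which gives $\delta(p)\le|\tau(p)|$.

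As $\Z$ is compact, these balls $B(q,R)$ cover $\{\delta<\varepsilon\}$ for small $\varepsilon$, and \eqref{eq:eik} follows.
\end{proof}

\section{Main quantum completeness criterion}\label{s:main}

We work under the assumptions of Theorem~\ref{t:main}.\footnote{If $\Z$ is empty, the proofs below apply with $\delta=1+d(o,\cdot)$, for any $o\in N$, and with $Y=0$.} After decreasing $\varepsilon$ and increasing $\kappa$, we may suppose that \eqref{eq:eik} holds and that $\kappa>0$. The functions $r$ and $w$ are those of \eqref{eq:rw}. Since $N$ is complete, $\Z$ is compact and $M$ is closed in $N\setminus\Z$,
\begin{equation}\label{eq:cpt}
M\cap\{\alpha\le\delta\le\beta\}\ \text{ is compact whenever }0<\alpha\le\beta<\infty .
\end{equation}

\subsection{Weak Hardy inequality}

\begin{prop}\label{p:hardy}
There is a constant $C\ge0$ such that
\begin{equation}\label{eq:hardy}
\|wv\|^2\le\|\nabla v\|^2+C\|v\|^2,\qquad v\in\Lip_c(M).
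\end{equation}
\end{prop}

\begin{proof}
Let $\chi$ be smooth, equal to $1$ on $[0,\varepsilon/3]$ and to $0$ on $[2\varepsilon/3,\infty)$. Set
\[
b=\frac{\Delta\delta}{2}-\frac1{2\delta},\qquad Y=\chi(\delta)\,b\,\nabla\delta,\qquad Q=\dive_\omega Y-|Y|^2,
\]
where $Y$ is extended by zero to a smooth vector field on $M$. By \eqref{eq:green} and the inequality $|Yv|\le|Y||\nabla v|$,
\[
\int_MQv^2\,d\omega=\int_M\big(-2v\,Yv-|Y|^2v^2\big)\,d\omega\le\|\nabla v\|^2 .
\]
It remains to see that $w^2-Q$ is bounded above. On $\{\delta<\varepsilon/3\}$ we use \eqref{eq:eik} and \eqref{eq:hyp}:
\[
Q=b'+b(\Delta\delta-b)
=\Big(\frac{\Delta\delta}2\Big)'+\frac1{2\delta^2}+\Big(\frac{\Delta\delta}2\Big)^2-\frac1{4\delta^2}
\ge\frac1{\delta^2}-\frac\kappa\delta=w^2-\frac{\kappa^2}4 .
\]
On $\{\delta\ge\varepsilon/3\}$ the function $w$ is bounded. So is $Q$, by \eqref{eq:cpt}, because it is continuous and vanishes for $\delta>2\varepsilon/3$.
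\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{t:main}]
\emph{Part 1: essential self-adjointness.} Let $\lambda=C+1$ and $u\in\ker(H^*+\lambda)$. We must show that $u=0$. We have $u\in L^2(M)$ and $\Delta u=\lambda u$ in the sense of distributions, so $u$ is smooth. Since $\Delta$ has real coefficients, we may take $u$ real.

For $f\in\Lip_c(M)$, the Leibniz rule gives
\begin{equation}\label{eq:loc}
|\nabla(fu)|^2=g\big(\nabla u,\nabla(f^2u)\big)+u^2|\nabla f|^2 .
\end{equation}
Integrating, and using \eqref{eq:green} for the field $\nabla u$, we get $\|\nabla(fu)\|^2+\lambda\|fu\|^2=\|u\nabla f\|^2$. By \eqref{eq:hardy},
\begin{equation}\label{eq:agmon}
\|fu\|^2+\|wfu\|^2\le\|u\nabla f\|^2 .
\end{equation}

Now take $f=f_s:=\max\{r-s,0\}$, with $s>0$. Since $te^{-\kappa t/2}$ tends to zero both as $t\to0$ and as $t\to\infty$, we have $f_s\in\Lip_c(M)$ by \eqref{eq:cpt}. Since $\delta$ is $1$-Lipschitz, Lemma~\ref{l:lip} gives, almost everywhere,
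\[
|\nabla f_s|\le\lip r\le\Big|1-\frac{\kappa\delta}2\Big|e^{-\kappa\delta/2}=|w|r\le1 .
\]
Thus the right-hand side of \eqref{eq:agmon} is at most $\|wru\|^2$, which is finite. As $s\downarrow0$ we have $f_s\uparrow r$, and monotone convergence yields
\[
\|ru\|^2+\|wru\|^2\le\|wru\|^2<\infty .
\]
Hence $ru=0$. As $r>0$ on $M$, we conclude that $u=0$.

\medskip
\emph{Part 2: compactness of the resolvent.} Let $M$ be relatively compact. Let $A\ge0$ be the closure of $H$, which is self-adjoint by Part~1, and let $T=e^{-A}$. It suffices to prove that $T$ is compact. Indeed, the spectral theorem then provides an orthonormal basis of eigenvectors of $A$ with eigenvalues tending to $+\infty$. By \eqref{eq:cpt}, the sets $K_s=M\cap\{\delta\ge s\}$, $s>0$, are compact. We show that the operators $\one_{K_s}T$ are compact and converge to $T$ in norm.

For $u\in L^2(M)$, the function $U(t)=e^{-tA}u$ solves $\partial_tU=\Delta U$ in the sense of distributions on $(0,\infty)\times M$, so it has a smooth representative. Since $t\mapsto U(t)$ is continuous in $L^2(M)$, this representative agrees with $U(t)$ at every time $t>0$. Thus $T$ maps $L^2(M)$ into $C^\infty(M)$, and it does so continuously by the closed graph theorem. By the Arzel\`a--Ascoli theorem, the image of the unit ball is precompact in $C(K_s)$, hence in $L^2(K_s)$. Therefore $\one_{K_s}T$ is compact.

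If $s\le1/\kappa$, then $w\ge1/(2s)$ on $M\setminus K_s$. Applying \eqref{eq:hardy} to real and imaginary parts, we find
\[
\|v-\one_{K_s}v\|^2\le4s^2\big(\langle Av,v\rangle+C\|v\|^2\big)
\]
for $v\in C_c^\infty(M)$, and then, by closure, for all $v$ in the domain of $A$. Take $v=Tu$. Since $\|T\|\le1$ and $\|AT\|\le1$, we obtain $\|T-\one_{K_s}T\|\le2s\sqrt{1+C}$, which tends to zero with $s$.
\end{proof}

\begin{rmk}[Non-compact singular sets]\label{r:noncompact}
It is noted in \cite{FPR} that compactness of $\Z$ can be traded for a positive normal injectivity radius, which provides \eqref{eq:eik}. The proof above applies to any closed set $\Z$ satisfying \eqref{eq:eik} and \eqref{eq:hyp}, with two changes.

In Proposition~\ref{p:hardy}, take $\chi=\cos^2\theta$, where $\theta$ is smooth, equal to $0$ on $[0,\varepsilon/3]$ and to $\pi/2$ on $[2\varepsilon/3,\infty)$. On $\{0<\delta<\varepsilon\}$, with $\chi$ and $\theta$ evaluated at $\delta$,
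\[
Q=\chi\Big(\Veff+\frac1{4\delta^2}\Big)+(b\sin\theta\cos\theta-\theta')^2-(\theta')^2 ,
\]
so $w^2-Q$ is still bounded above. In Part~1, fix $o\in N$ and take $f_s=\max\{r-s-s\,d(o,\cdot),0\}$. Then $f_s\in\Lip_c(M)$, $f_s\uparrow r$ and $\|u\nabla f_s\|\le\|wru\|+s\|u\|$, which gives the same limit.
\end{rmk}

\section{Applications to the intrinsic sub-Laplacian}\label{s:popp}

Popp's measure $\mathcal P$ is a smooth positive measure, canonically defined wherever the structure is equiregular. The manifold $N$ is \emph{Popp-regular} in the sense of \cite{FPR} if it is equiregular off a smooth embedded hypersurface $\Z$ without characteristic points, and there is an integer $k\ge1$ such that $\mathcal P=|\psi|^{-k}\varpi$ near each point of $\Z$. Here $\varpi$ is a smooth positive measure and $\psi$ is a local submersion vanishing on $\Z$. No other property of $\mathcal P$ is needed.

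\begin{proof}[Proof of Theorem~\ref{t:popp}]
Fix $q\in\Z$ and let $\tau$ be as in Proposition~\ref{p:dist}. Both $\psi$ and $\tau$ are defining functions of $\Z$ near $q$, so $\psi/\tau$ extends to a smooth function without zeros. Hence $\mathcal P=\delta^{-k}\mu$ near $q$, with $\mu$ smooth and positive across $\Z$. It follows that $\Delta_{\mathcal P}\delta=\gamma-k/\delta$, where $\gamma=\operatorname{sgn}(\tau)\Delta_\mu\tau$, and so
\[
\Veff=\frac{k(k+2)}{4\delta^2}-\frac{k\gamma}{2\delta}+\frac{\gamma^2}4+\frac{\gamma'}2 .
\]
Since $k(k+2)\ge3$ and $\gamma,\gamma'$ are bounded near $q$, the inequality in \eqref{eq:hyp} holds near $q$ for some $\kappa$. Finitely many such neighborhoods cover $\Z$, hence $\{\delta\le\varepsilon\}$ for small $\varepsilon$, and Theorem~\ref{t:main} applies.
\end{proof}

\end{document}
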